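\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ncsp}{\#\mathrm{CSP}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\str}[1]{\mathcal{#1}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}

\title{Counting and Finding Homomorphisms to Finite Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complexity of counting the homomorphisms from a given finite algebra to a fixed one, and more generally to a fixed finite structure with both operations and relations. The problem is either solvable in polynomial time or \#P-complete, and the criterion separating the two cases is decidable. A dichotomy also holds for sums with algebraic complex weights. This extends the theorems of Bulatov, Dyer and Richerby, and Cai and Chen from relational signatures to all finite signatures. We also determine how long it takes to decide whether a homomorphism exists. Unless polynomial time suffices, there is an integer $k$ such that $n$-element inputs can be decided in time $2^{O(n^{1/k}\log^2 n)}$ but, under the Exponential Time Hypothesis, not in time $2^{o(n^{1/k})}$.
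\end{abstract}

\maketitle

\section{Introduction}

Counting the homomorphisms from a graph to a triangle is \#P-complete. Counting the homomorphisms from a group, given by its multiplication table, to a fixed finite group is easy, because there are so few that they can be listed. Counting the homomorphisms from a semigroup to the two-element semigroup satisfying $xy=x$ is easy for another reason. There may be exponentially many, but they are just the maps that are constant on the classes of the equivalence generated by the pairs $(xy,x)$.

Barto and Mottet~\cite{BM} found out when the first reason applies. The homomorphisms to a finite algebra are polynomially many, and can be listed in polynomial time, exactly when none of its subalgebras has a nontrivial strongly abelian congruence. Our main result determines the complexity of counting for all finite algebras, including those with large hom-sets.

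Throughout, signatures are finite, and algebras are finite and nonempty. A \emph{structure} $\str A$ is an algebra $\alg A$ together with finitely many relations on its universe $A$. Homomorphisms of structures commute with the operations and send related tuples to related tuples. For a fixed $\str A$, the problem $\ncsp(\str A)$ asks for the number of homomorphisms from an input structure $\str X$ to $\str A$, where the operations of $\str X$ are given by tables. In a \emph{weighted structure}, the relations are replaced by functions with algebraic complex values, and each homomorphism is counted with a weight (Section~\ref{sec:weights}). Hardness for \#P refers to polynomial-time Turing reductions.

\begin{theorem}\label{thm:count}
For every finite structure $\str A$, the problem $\ncsp(\str A)$ is in FP or is \#P-complete, according to a criterion that can be decided given $\str A$. For every finite weighted structure $\str A$, the problem $\ncsp(\str A)$ is in FP or is \#P-hard.
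\end{theorem}

Without operations, this is the theorem of Bulatov~\cite{Bul13}, made effective by Dyer and Richerby~\cite{DR} and extended to complex weights by Cai and Chen~\cite{CC}. We use these results, but they do not apply directly. Replacing operations by their graphs forgets that the operations of the input are total, and this can turn an easy problem into a hard one.

The proof rests on a congruence $\sigma_{\alg B}$ that we associate with every finite algebra $\alg B$ in Section~\ref{sec:thin}. It is the largest congruence such that term operations depend on boundedly many variables once each variable is confined to a class. Inside its classes, free algebras are small enough to encode arbitrary relational instances (Section~\ref{sec:hardness}). Modulo $\sigma_{\alg B}$, there are only polynomially many surjective homomorphisms to $\alg B$ (Section~\ref{sec:algorithms}). Together, these facts make $\ncsp(\str A)$ equivalent to a fixed integer combination of relational counting problems, which is tractable when all its hard terms cancel and is hard otherwise. Such cancellation does occur (Example~\ref{ex:cancel}).

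\subsection{Running time of constraint satisfaction problems}

The problem $\csp(\str A)$ asks whether the input has at least one homomorphism to $\str A$. For relational structures it is in P or NP-complete~\cite{Bul17,Zhuk}. All the hard relational cases take time $2^{\Theta(n)}$ on $n$-element inputs~\cite{JLR}, assuming the Exponential Time Hypothesis (ETH) that 3-SAT with $m$ variables cannot be solved in time $2^{o(m)}$~\cite{IPZ}.

With operations, the problem was classified when all operations are unary~\cite{FMS} and when $|A|=2$~\cite{BDM}, and a general classification is asked for in~\cite{BM}. The hard cases no longer share a running time. Our second result determines the running time of each of them, up to a polylogarithmic factor in the exponent.

\begin{theorem}\label{thm:time}
Let $\str A$ be a finite structure such that $\csp(\str A)$ is not in P. Then $\csp(\str A)$ is NP-complete, and there is an integer $k\geq1$ such that, on inputs with $n$ elements,
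\begin{enumerate}
\item $\csp(\str A)$ can be solved in time $2^{O(n^{1/k}\log^2 n)}$, and
\item assuming ETH, $\csp(\str A)$ cannot be solved in time $2^{o(n^{1/k})}$.
\end{enumerate}
\end{theorem}

The integer $k$ is described in Theorem~\ref{thm:time-refined}, and every positive integer occurs (Example~\ref{ex:matrix}). Thus, under ETH, some of these problems have complexity $2^{n^{1/2+o(1)}}$, but none has complexity $2^{n^{2/3+o(1)}}$. The upper bound needs a separate tool, which covers a hom-set by few products of lists (Section~\ref{sec:cover}).

\subsection{Related work}

The closest earlier work is~\cite{BM}. We apply its enumeration theorem to a monoid built from $\alg B$, rather than to $\alg B$ itself. The free algebras of Section~\ref{sec:free} generalize its $ab$-free algebras. If the input algebra is given by a presentation instead of tables, counting is a relational problem with quite different behaviour; see~\cite{SW} for groups.

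Several other ideas are borrowed. Kearnes and Kiss~\cite{KK} connected bounded essential arity with strong nilpotence. Proposition~\ref{prop:thin} is in the spirit of their theory, although we prove it directly. The monoid congruence in that proof is known as the Rhodes radical~\cite{AMSV}. Isolating the terms of a linear combination of homomorphism counts is a method of Curticapean, Dell and Marx~\cite{CDM}, used for fixed targets by Chen~\cite{Chen}. The branching in Section~\ref{sec:cover} adapts an argument of Alon, Hanneke, Holzman and Moran~\cite{AHHM}, in which each mistake halves the number of shattered sets.

Theorems~\ref{thm:BM} and~\ref{thm:rel} state the deep results that our proofs use.

\section{Basics}

Sections~\ref{sec:weights} and~\ref{sec:known} fix notation and recall known results. Section~\ref{sec:lists} introduces the relational problems to which everything is reduced. Section~\ref{sec:thin} studies the congruence $\sigma_{\alg B}$, and Section~\ref{sec:examples} gives examples.

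\subsection{Polynomials and weights}\label{sec:weights}

A \emph{polynomial} of an algebra $\alg B$ is obtained from a term operation by substituting elements of $B$ for some variables. A coordinate $i$ is \emph{essential} for a function on $L_1\times\dots\times L_r$ if the function takes different values on two tuples that differ only in coordinate $i$.

Let $\alg X$ be an algebra in the signature of $\alg B$, and let $\tup x=(x_b)_{b\in B}\in X^B$. A homomorphism $h\colon\alg X\to\alg B$ \emph{fits} $\tup x$ if $h(x_b)=b$ for all $b$. Every surjective homomorphism fits one of the $|X|^{|B|}$ tuples. Given a polynomial $p$ of $\alg B$, write it in a fixed way as a term with constants and replace each constant $b$ by $x_b$. This gives a polynomial $\hat p$ of $\alg X$, and every $h$ that fits $\tup x$ satisfies
\begin{equation}\label{eq:hat}
h(\hat p(y_1,\dots,y_r))=p(h(y_1),\dots,h(y_r)).
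\end{equation}

A \emph{weighted structure} $\str A$ consists of an algebra $\alg A$ and finitely many functions $w\colon A^r\to\overline{\mathbb Q}$ with $r\ge1$. An input $\str X$ consists of an algebra $\alg X$ in the signature of $\alg A$ and a list of \emph{constraints} $(w,\tup y)$ with $\tup y\in X^r$, repetitions allowed. The weight $\wt(h)$ of a map $h\colon X\to A$ is the product of the values $w(h(\tup y))$ over all constraints. The problem $\ncsp(\str A)$ is to compute
\[
Z_{\str A}(\str X)=\sum_{h\in\Hom(\alg X,\alg A)}\wt(h).
\]
Arithmetic takes place in the number field generated by the values of the functions $w$. Ordinary structures are the \emph{unweighted} case, in which all these values are $0$ or $1$. We fix a weighted structure $\str A$ for the rest of the paper. All implicit constants may depend on it.

\subsection{Known classifications}\label{sec:known}

A congruence $\alpha$ is \emph{strongly abelian} if, for every term operation $t$,
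\[
t(a,\tup c)=t(b,\tup d)\quad\text{implies}\quad t(a,\tup e)=t(b,\tup e)
\]
whenever $(a,b)\in\alpha$ and the tuples $\tup c,\tup d,\tup e$ are coordinatewise $\alpha$-related. It is \emph{nontrivial} if it is not the equality relation.

\begin{theorem}[{\cite[Section 4.2]{BM}}]\label{thm:BM}
If a finite algebra $\alg B$ has no nontrivial strongly abelian congruence, then the surjective homomorphisms from a given algebra $\alg X$ to $\alg B$ can be listed in polynomial time.
\end{theorem}

It will be important that $\alg X$ is not required to satisfy any identities.

\begin{theorem}\label{thm:rel}
Let $\Gamma$ be a finite weighted structure without operations.
\begin{enumerate}
\item\label{it:CC} $\ncsp(\Gamma)$ is in FP or is \#P-hard \cite{CC}.
\item\label{it:DR} If $\Gamma$ is unweighted, then $\ncsp(\Gamma)$ is in FP when $\Gamma$ is strongly balanced, and is \#P-complete otherwise. Strong balance is a decidable property \cite{Bul13,DR}.
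\item\label{it:BZ} If $\Gamma$ is unweighted and $\csp(\Gamma)$ is not in P, then $\csp(\Gamma)$ is NP-complete \cite{Bul17,Zhuk}. Assuming ETH, it then cannot be solved in time $2^{o(m)}$ on $m$-element inputs \cite{JLR}.
\item\label{it:Lov} Two unweighted structures $\Gamma,\Gamma'$ of the same relational signature with $Z_\Gamma=Z_{\Gamma'}$ are isomorphic \cite{Lov}.
\end{enumerate}
\end{theorem}

The definition of strong balance will not be needed.

\subsection{Lists and typed instances}\label{sec:lists}

Let $\Lambda$ be a finite set of \emph{types}. A \emph{list system} over $\Lambda$ is a set $T\subseteq\Lambda\times A$. Its \emph{list} of type $\lambda$ is $T(\lambda)=\{a\mid(\lambda,a)\in T\}$.

A \emph{$\Lambda$-instance} $I$ consists of a finite set $V$ of variables, a map $\tau\colon V\to\Lambda$, a list of equations $f(v_1,\dots,v_r)=v_0$ with $f$ an operation symbol, and a list of constraints $(w,\tup v)$. For $\alpha\colon V\to A$, let $\wt_I(\alpha)$ be zero if $\alpha$ violates an equation, and the product of the values $w(\alpha(\tup v))$ otherwise. The \emph{range} of $\alpha$ is the list system $\ran\alpha=\{(\tau(v),\alpha(v))\mid v\in V\}$. We put
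\[
Z_T(I)=\sum_{\alpha:\ \ran\alpha\subseteq T}\wt_I(\alpha).
\]
The empty instance has value $1$, and $Z_T(I\sqcup J)=Z_T(I)Z_T(J)$ for disjoint unions. An input $\str X$ together with a map $\tau\colon X\to\Lambda$ gives an instance $(\str X,\tau)$, whose equations are the entries of the tables of $\alg X$. Its weight function is $\wt(h)$ on homomorphisms and zero on all other maps.

Computing $Z_T$ is a relational problem. Let $g$ range over the weight functions of $\str A$, the indicators of the graphs of its operations, and the unary constant function $1$. For each $r$-ary $g$ and each $(\lambda_1,\dots,\lambda_r)\in\Lambda^r$, define a function on $T^r$ by
\[
((\mu_1,a_1),\dots,(\mu_r,a_r))\mapsto
\begin{cases}g(a_1,\dots,a_r)&\text{if $\mu_i=\lambda_i$ for all $i$,}\\0&\text{otherwise.}\end{cases}
\]
Let $\Gamma_T$ be the weighted structure with universe $T$, these functions, and no operations. It is unweighted if $\str A$ is. We regard $\Gamma_\emptyset$ as strongly balanced.

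Every $\Lambda$-instance is an input for $\Gamma_T$ with the same variables. Conversely, consider an input for $\Gamma_T$. If it prescribes two types to one variable, its value is zero. Otherwise it becomes a $\Lambda$-instance once the unconstrained variables are deleted, and each deleted variable contributes a factor $|T|$. Thus computing $Z_T$ is equivalent to $\ncsp(\Gamma_T)$. In the unweighted case, deciding $Z_T(I)>0$ is likewise equivalent to $\csp(\Gamma_T)$, with no increase in the number of variables. The one-variable instances determine $|T|$, so $Z_T=Z_{T'}$ if and only if $Z_{\Gamma_T}=Z_{\Gamma_{T'}}$.

\subsection{Thin families}\label{sec:thin}

By a \emph{family} we mean a set of nonempty subsets of $A$.

\begin{definition}
The \emph{rank} of a family $\fL$ is the supremum of the number of essential coordinates of $t$ on $L_1\times\dots\times L_r$, taken over all term operations $t$ of $\alg A$ and all $L_1,\dots,L_r\in\fL$. The family is \emph{thin} if its rank is finite. The rank of a list system is the rank of the family of its nonempty lists, and the system is \emph{thin} if this rank is finite.
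\end{definition}

Shrinking or deleting lists does not increase the rank. To recognize thin families, let $\alg B$ be a finite algebra, and let $M$ be the monoid of its unary polynomials under composition. Define $f\mathrel\rho g$ to mean that
\[
eufve=e\iff eugve=e\qquad\text{for all $u,v\in M$ and all idempotents $e\in M$.}
\]
This is a congruence of $M$, since factors multiplying $f$ and $g$ can be absorbed into $u$ and $v$. Now put
\[
\sigma_{\alg B}=\{(a,b)\in B^2\mid p(a,\cdot)\mathrel\rho p(b,\cdot)\text{ for every binary polynomial $p$ of $\alg B$}\}.
\]
If $p$ is a binary polynomial and $f\in M$, then $p(f(x),y)$ is a binary polynomial too. So the equivalence $\sigma_{\alg B}$ is preserved by $M$, and is therefore a congruence of $\alg B$. It can be computed from $\alg B$.

\begin{lemma}\label{lem:rho}
The congruence $\rho$ has the following properties.
\begin{enumerate}
\item\label{it:lt} If $e$ is idempotent and $g\mathrel\rho e$, then $ege=e$.
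\item\label{it:nsa} The semigroup $M/\rho$ has no nontrivial strongly abelian congruence.
\item\label{it:junta} There is an integer $R$ such that, for all $\rho$-classes $C_1,\dots,C_\ell$, the product map $C_1\times\dots\times C_\ell\to M$ has fewer than $R$ essential coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:lt}) Take $u$ and $v$ to be the identity in the definition of $\rho$.

(\ref{it:nsa}) Let $\alpha\supseteq\rho$ be a congruence of $M$ such that $\alpha/\rho$ is strongly abelian. Suppose that $(f,g)\in\alpha$ and $eufve=e$, with $e$ idempotent. Then $z=eugve$ is $\alpha$-related to $e$, and $ez=z=ze$. Strong abelianness, applied to the equality $e\cdot z=z\cdot e$, gives $e\cdot e\mathrel\rho z\cdot e$, that is, $e\mathrel\rho z$. By (\ref{it:lt}) we get $z=eze=e$. The roles of $f$ and $g$ are symmetric, so $f\mathrel\rho g$. Hence $\alpha=\rho$.

(\ref{it:junta}) Let $s=|M|$. By Ramsey's theorem, choose $R$ so that every colouring of the pairs of an $R$-element set by $s$ colours has a monochromatic subset of size $2s+2$. Suppose there are $R$ essential coordinates. Colour a pair $i<j$ of them by the class containing $C_iC_{i+1}\cdots C_{j-1}$. We obtain $2s+1$ consecutive blocks of coordinates, each beginning with an essential one, whose products always lie in one class $E$ with $EE\subseteq E$. By (\ref{it:lt}), if $e,e',g\in E$ and $e,e'$ are idempotent, then
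\[
ege'=eg(e'ee')=(e(ge')e)e'=ee'.
\]

Consider a product of $s$ elements of $E$. Two of its $s+1$ prefixes, including the empty one, are equal in $M$. So some prefix is fixed under right multiplication by an element of $E$, and hence by an idempotent power of that element. The product can therefore be written as $ueu'$, where $e\in E$ is idempotent and $u,u'\in E\cup\{1\}$.

Write the product of the first $s$ blocks in this way as $ueu'$, and that of the last $s$ blocks as $ve'v'$. If the middle block has product $g$, then all the blocks together have product $ue(u'gv)e'v'=uee'v'$. This does not depend on $g$, although the middle block contains an essential coordinate, a contradiction.
\end{proof}

\begin{proposition}\label{prop:thin}
Let $\fL$ be a nonempty family, and let $\alg B$ be the subalgebra of $\alg A$ generated by $\bigcup\fL$. Then $\fL$ is thin if and only if each of its members lies in a single class of $\sigma_{\alg B}$.
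\end{proposition}

\begin{proof}
Suppose that $a,b\in L\in\fL$ are not $\sigma_{\alg B}$-related. After possibly exchanging $a$ and $b$, we find a polynomial $q(x,y)=eu(p(x,ve(y)))$, with $e$ idempotent, such that $q(a,\cdot)=e$ and $g=q(b,\cdot)\ne e$. Since $g=ege$, there is $c$ with $e(c)=c\ne g(c)$. The polynomial
\[
q(x_1,q(x_2,\dots q(x_m,c)\dots))
\]
has value $c$ at $(a,\dots,a)$, and value $g(c)$ when exactly one $a$ is changed to $b$. Its constants are values of terms at elements of $\bigcup\fL$. Replacing them by those terms, in fresh variables, gives a term operation with at least $m$ essential coordinates on a product of members of $\fL$. As $m$ is arbitrary, $\fL$ is not thin.

For the converse, it suffices to show that the family of all $\sigma_{\alg B}$-classes is thin. Consider a term $t$ whose variables range over such classes. We may assume that each variable occurs once, since separating occurrences cannot decrease the number of essential variables. Call a node of the tree of $t$ \emph{branching} if at least two of its children have an essential variable below them.

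Follow the path from the root to an essential variable $x$, and write $t=g_1g_2\cdots g_\ell(x)$. Here $g_j\in M$ is the operation at the $j$th node of the path, with the values of the side subterms substituted for its other arguments. Each side subterm takes its values in one $\sigma_{\alg B}$-class. Changing these arguments one at a time, we see that $g_j$ ranges within one $\rho$-class $C_j$.

If the $j$th node is branching, then one of its side subterms contains an essential variable. Changing that variable can change the value of $t$, while it affects only $g_j$. So coordinate $j$ is essential for the product map on $C_1\times\dots\times C_\ell$. By Lemma~\ref{lem:rho}(\ref{it:junta}), the path has fewer than $R$ branching nodes. Consequently $t$ has at most $d^R$ essential variables, where $d\ge2$ bounds the arities of the basic operations.
\end{proof}

\subsection{Examples}\label{sec:examples}

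If $\alg B$ is a unary algebra or a nilpotent semigroup, then $\sigma_{\alg B}$ is the full relation. If $\alg B$ has a group or semilattice operation among its polynomials, then $\sigma_{\alg B}$ is the equality. The first example combines the two extremes.

\begin{example}\label{ex:cancel}
Let $B_1=\{0,1,2\}$ and $B_2=\{0,1,2'\}$ be two copies of $\mathbb Z_3$ that share $0$ and $1$. Order $A=B_1\cup B_2$ linearly, and say that $2$ and $2'$ \emph{clash}. Give $A$ the ternary relation consisting of the solutions of $x+y+z=1$ in either copy, and the operation
\[
f(u,v,x,y)=\begin{cases}\min(x,y)&\text{if $u$ and $v$ clash,}\\x&\text{otherwise.}\end{cases}
\]
A subalgebra containing a clashing pair has a semilattice polynomial, and hence no nontrivial strongly abelian congruence. So the homomorphisms whose image contains a clashing pair can be listed by Theorem~\ref{thm:BM}.

The number of the remaining homomorphisms is $z_1+z_2-z_{12}$, where the three terms count the homomorphisms to $B_1$, $B_2$ and $B_1\cap B_2$. On these sets $f$ is a projection. Thus $z_1$ and $z_2$ count solutions of linear systems, while $z_{12}$ counts solutions of an instance of positive 1-in-3-SAT. Every such instance arises from an input in which $f$ is the third projection. The problem is therefore \#P-complete, although both maximal clash-free substructures are tractable.

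Now add a disjoint copy $B_3$ of the substructure $B_1\cap B_2$, and let its elements clash with the four old ones. The count becomes $z_1+z_2-z_{12}+z_3=z_1+z_2$, and the problem is in FP. It becomes \#P-hard again if the input may prescribe the image of one element, because this isolates $z_3$. For relational structures, prescribing images never changes the complexity of counting~\cite{BD}.
\end{example}

\begin{example}\label{ex:matrix}
The matrix power $Y^{[k]}$ of a set $Y$ has universe $Y^k$. Its operations are the cyclic shift and the $k$-ary operation returning the diagonal of a $k\times k$ matrix. Expand $\{0,1\}^{[k]}$ by the 1-in-3 relation on its two constant tuples.

By \cite[Sections 2.3 and 3.2]{BM}, an $n$-element input can be replaced in polynomial time by one whose algebra is $Y^{[k]}$ with $|Y|^k\le n$. The homomorphisms from this algebra to $\{0,1\}^{[k]}$ correspond to the maps $Y\to\{0,1\}$. So the CSP can be solved in time $2^{O(n^{1/k})}$. Conversely, an instance of positive 1-in-3-SAT with variable set $Y$ gives an input with $|Y|^k$ elements. Under ETH, the integer of Theorem~\ref{thm:time} is therefore $k$.
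\end{example}

\section{Hardness}\label{sec:hardness}

In this section we turn typed instances into inputs with total operations. Section~\ref{sec:free} gives the construction. It is applied to counting in Section~\ref{sec:hard-count} and to the decision problem in Section~\ref{sec:hard-decide}.

\subsection{Free algebras over lists}\label{sec:free}

Fix a set $\fS$ of thin list systems over $\Lambda$, and let $K$ be the sum of their ranks. For a $\Lambda$-instance $I$ with variable set $V$, let $\Omega$ be the set of maps $V\to A$ whose range is contained in a member of $\fS$. Call $\alpha\colon V\to A$ \emph{admissible} if any two terms over $V$ that agree on all of $\Omega$ also agree on $\alpha$.

\begin{proposition}\label{prop:free}
Given $I$ with $V\neq\emptyset$ and $\Omega\neq\emptyset$, one can compute in polynomial time an input $\str X$ with $O(|V|^K)$ elements such that
\[
Z_{\str A}(\str X)=\sum_{\alpha\text{ admissible}}\wt_I(\alpha).
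\]
\end{proposition}

\begin{proof}
Let $\alg F$ be the subalgebra of $\alg A^\Omega$ generated by the functions $\pi_v\colon\beta\mapsto\beta(v)$ for $v\in V$. Each element of $F$ is given by a term over $V$. For $T\in\fS$, the maps with range contained in $T$ form the product $\prod_{v\in V}T(\tau(v))$. On this product, the number of essential variables of the element is at most the rank of $T$.

We describe an element by recording its essential variables and its table on each of these products that is nonempty. This description is unique, so $|F|=O(|V|^K)$. Basic operations can be evaluated on descriptions in polynomial time. Hence we can generate $F$ and compute the tables of $\alg F$ in polynomial time.

The assignment $\pi_v\mapsto\alpha(v)$ extends to a homomorphism $\alg F\to\alg A$ exactly when $\alpha$ is admissible, and the extension is unique. Let $\alg X$ be the quotient of $\alg F$ by the congruence generated by the pairs $(f(\pi_{v_1},\dots,\pi_{v_r}),\pi_{v_0})$, one for each equation of $I$. Copy the constraints of $I$ to the classes of the elements $\pi_v$. The homomorphisms $\alg X\to\alg A$ then correspond bijectively to the admissible maps that satisfy the equations, and corresponding maps have the same weight.
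\end{proof}

\subsection{Counting}\label{sec:hard-count}

Let $\Lambda_0=\{1,\dots,|A|\}$, and let $\fT$ be the set of all thin list systems over $\Lambda_0$. For a $\Lambda_0$-instance $I$, put
\[
N(I)=\sum_{\alpha:\ \ran\alpha\in\fT}\wt_I(\alpha).
\]

\begin{lemma}\label{lem:N}
Computing $N$ reduces in polynomial time to $\ncsp(\str A)$.
\end{lemma}

\begin{proof}
The empty instance is trivial. Otherwise apply Proposition~\ref{prop:free} with $\fS=\fT$. The set $\fT$ is closed under subsets, so $\Omega$ consists of the maps with thin range. It contains the constant maps. Members of $\Omega$ are admissible, and it remains to show that no other map is.

Suppose that $S=\ran\alpha$ is not thin. There are a term $t$ and types $\lambda_1,\dots,\lambda_r$ such that $t$ has more than $K$ essential coordinates on $\prod_jS(\lambda_j)$. By the definition of $K$, one of these coordinates, say the first, is not essential on $\prod_jT(\lambda_j)$ for any $T\in\fT$. Choose variables $v_1,v_1'$ of type $\lambda_1$ and $v_j$ of type $\lambda_j$ for $j\geq2$, not necessarily distinct, whose values under $\alpha$ witness that the first coordinate is essential. The terms $t(v_1,v_2,\dots,v_r)$ and $t(v_1',v_2,\dots,v_r)$ agree on $\Omega$ but not on $\alpha$.
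\end{proof}

For $T\in\fT$, define
\[
c(T)=\sum_{T\subseteq T'\in\fT}(-1)^{|T'\setminus T|}.
\]
For every list system $S$ over $\Lambda_0$, exchanging the order of summation gives
\[
\sum_{S\subseteq T\in\fT}c(T)=\sum_{S\subseteq T'\in\fT}\ \sum_{S\subseteq T\subseteq T'}(-1)^{|T'\setminus T|}=
\begin{cases}1&\text{if $S\in\fT$,}\\0&\text{otherwise.}\end{cases}
\]
Taking $S=\ran\alpha$ and summing over $\alpha$, we obtain
\begin{equation}\label{eq:N}
N(I)=\sum_{T\in\fT}c(T)\,Z_T(I).
\end{equation}

\begin{definition}\label{def:survive}
A list system $T\in\fT$ \emph{survives} if the sum of $c(T')$ over all $T'\in\fT$ with $Z_{T'}=Z_T$ is nonzero.
\end{definition}

\begin{proposition}\label{prop:hard-count}
If $T$ survives, then computing $Z_T$ reduces in polynomial time to $\ncsp(\str A)$.
\end{proposition}

\begin{proof}
Collect equal terms in \eqref{eq:N} to get $N=\sum_{i=1}^s c_i\chi_i$. Here $\chi_1,\dots,\chi_s$ are the distinct functions $Z_T$ with $T$ surviving, and all $c_i$ are nonzero.

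The functions $\chi_i$ are linearly independent, by Dedekind's argument. Indeed, consider a shortest nontrivial relation $\sum_i a_i\chi_i=0$. It has at least two terms, because every $\chi_i$ has value $1$ on the empty instance. Suppose it involves $\chi_1$ and $\chi_2$, and choose $J$ with $\chi_1(J)\ne\chi_2(J)$. By multiplicativity, $\sum_i a_i(\chi_i(J)-\chi_1(J))\chi_i=0$. This is a shorter nontrivial relation, a contradiction.

We can therefore fix instances $J_1,\dots,J_s$ for which the matrix $(\chi_i(J_j))_{i,j}$ is invertible. Given $I$, use Lemma~\ref{lem:N} to compute the numbers
\[
N(I\sqcup J_j)=\sum_{i=1}^s c_i\,\chi_i(J_j)\,\chi_i(I),\qquad j=1,\dots,s.
\]
Solving this linear system yields every $\chi_i(I)$.
\end{proof}

\subsection{Deciding}\label{sec:hard-decide}

Here $\str A$ is unweighted. To control the size of the reduction, we work with a single thin family $\fL$ and use its members as types.

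An \emph{identity of $\fL$} consists of two $r$-ary terms and sets $L_1,\dots,L_r\in\fL$ such that the terms agree on $L_1\times\dots\times L_r$. A list system $T$ over $\fL$ \emph{satisfies} it if the terms agree on $T(L_1)\times\dots\times T(L_r)$. Let $\overline\fL$ be the set of list systems that satisfy all identities of $\fL$. It is closed under subsets, and it contains the system $T_\fL$ defined by $T_\fL(L)=L$.

\begin{definition}\label{def:hard}
The problem $D_\fL$ asks whether a given $\fL$-instance $I$ has $Z_T(I)>0$ for some $T\in\overline\fL$. A thin family $\fL$ is \emph{hard} if $D_\fL$ is not in P.
\end{definition}

A family of rank $0$ is not hard. Its members are singletons, so $x=y$ is an identity whenever $x$ and $y$ have the same type. Hence all lists of a system in $\overline\fL$ have at most one element.

\begin{proposition}\label{prop:hard-decide}
If there is a hard family of rank $k$, then $\csp(\str A)$ is NP-complete. Assuming ETH, it then cannot be solved in time $2^{o(n^{1/k})}$.
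\end{proposition}

\begin{proof}
Let $\fL$ be such a family, and apply Proposition~\ref{prop:free} with $\fS=\{T_\fL\}$. Then $\Omega=\prod_{v\in V}\tau(v)$ is nonempty. We claim that $\alpha$ is admissible if and only if $\ran\alpha\in\overline\fL$.

Two terms over $V$ that agree on $\Omega$ form an identity of $\fL$, which proves one direction. For the other, suppose that $\ran\alpha$ violates an identity at a tuple $(a_1,\dots,a_r)$. Choose variables $v_j$ of type $L_j$ with $\alpha(v_j)=a_j$. Substituting them into the identity gives two terms that agree on $\Omega$ but not on $\alpha$. This proves the claim. Hence $D_\fL$ reduces to $\csp(\str A)$, and an instance with $m$ variables becomes an input with $O(m^k)$ elements.

Choose an inclusion-minimal set $\mathfrak M\subseteq\overline\fL$ such that every positive instance $I$ of $D_\fL$ has $Z_T(I)>0$ for some $T\in\mathfrak M$. As $\fL$ is hard, there is $T\in\mathfrak M$ for which $\csp(\Gamma_T)$ is not in P. By minimality, there is an instance $J$ with $Z_T(J)>0$ and $Z_{T'}(J)=0$ for all other $T'\in\mathfrak M$. Then $Z_T(I)>0$ if and only if $I\sqcup J$ is a positive instance of $D_\fL$.

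We have obtained a polynomial-time reduction from $\csp(\Gamma_T)$ to $\csp(\str A)$ that takes $m$ elements to $O(m^k)$ elements. Both assertions now follow from Theorem~\ref{thm:rel}(\ref{it:BZ}).
\end{proof}

\section{Algorithms}\label{sec:algorithms}

We now reduce in the opposite direction. A \emph{box} on a set $X$ is a map $L$ assigning to each $x\in X$ a nonempty list $L(x)\subseteq A$. It \emph{contains} a map $h$ if $h(x)\in L(x)$ for all $x$. Its \emph{rank} is the rank of the family $\{L(x)\mid x\in X\}$.

Section~\ref{sec:poly} covers a hom-set by polynomially many boxes of finite rank, and Section~\ref{sec:ie} uses these boxes to count. Section~\ref{sec:cover} shows how many boxes suffice when their rank is prescribed.

\subsection{Polynomially many boxes}\label{sec:poly}

The following theorem extends Theorem~\ref{thm:BM} to arbitrary targets, at the price of determining homomorphisms only modulo $\sigma_{\alg B}$.

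\begin{theorem}\label{thm:poly}
Let $\alg B$ be a subalgebra of $\alg A$. Given $\alg X$, one can compute in polynomial time a set of boxes $X\to B/\sigma_{\alg B}$ such that every surjective homomorphism $\alg X\to\alg B$ is contained in one of them.
\end{theorem}

\begin{proof}
It suffices to treat the homomorphisms that fit a given tuple $\tup x$, which we regard as a map $B\to X$. Let $M$ and $\rho$ be as in Section~\ref{sec:thin}, and put
\[
Y=\{q\circ\tup x\mid q\text{ is a unary polynomial of }\alg X\}\subseteq X^B.
\]
This is the subuniverse of $\alg X^B$ generated by $\tup x$ and the constant tuples. It has at most $|X|^{|B|}$ elements and can be generated in polynomial time. While generating it, we record for each $y\in Y$ the table of one unary polynomial $q_y$ with $q_y\circ\tup x=y$. Define a binary operation on $Y$ by
\[
y*y'=q_y\circ y'.
\]
It need not be associative.

Let $h\colon\alg X\to\alg B$ fit $\tup x$. For every unary polynomial $q$ of $\alg X$, applying $h$ to its constants gives $q^h\in M$ with $h\circ q=q^h\circ h$. Every element of $M$ arises in this way. Since $h\circ\tup x$ is the identity on $B$, we have $h\circ q\circ\tup x=q^h$. Thus $y\mapsto h\circ y$ maps $Y$ onto $M$, and
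\[
h\circ(y*y')=q_y^h\circ h\circ y'=(h\circ y)\circ(h\circ y').
\]
Consequently $\varphi_h(y)=(h\circ y)/\rho$ defines a surjective homomorphism $(Y,*)\to M/\rho$. By Lemma~\ref{lem:rho}(\ref{it:nsa}) and Theorem~\ref{thm:BM}, all surjective homomorphisms $\varphi\colon(Y,*)\to M/\rho$ can be listed in polynomial time.

It remains to recover $h$ modulo $\sigma_{\alg B}$ from $\varphi_h$. For a binary polynomial $p$ of $\alg B$ and $x\in X$, let $y_{p,x}=\hat p(x,\cdot)\circ\tup x\in Y$. By \eqref{eq:hat},
\[
\varphi_h(y_{p,x})=p(h(x),\cdot)/\rho.
\]
So, for each listed $\varphi$, we form the sets
\[
L(x)=\{a\in B\mid\varphi(y_{p,x})=p(a,\cdot)/\rho\text{ for all binary polynomials $p$ of $\alg B$}\}.
\]
Each of them is empty or a $\sigma_{\alg B}$-class. If none is empty, we output the box $L$. For $\varphi=\varphi_h$, this box contains $h$.
\end{proof}

\subsection{Inclusion and exclusion}\label{sec:ie}

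Boxes obtained from different subalgebras may overlap. Moreover, counting inside a single box may be harder than $\ncsp(\str A)$, as the substructure $B_3$ of Example~\ref{ex:cancel} shows. We therefore keep only the partition of $X$ induced by each box, and forget its lists.

\begin{proposition}\label{prop:easy-count}
The problem $\ncsp(\str A)$ reduces in polynomial time to computing $N$.
\end{proposition}

\begin{proof}
For $h\in\Hom(\alg X,\alg A)$ with image $\alg B$, define the equivalence
\[
\theta_h=\{(x,y)\in X^2\mid(h(x),h(y))\in\sigma_{\alg B}\}.
\]
Run the algorithm of Theorem~\ref{thm:poly} for every subalgebra of $\alg A$. Let $\Theta$ be the set of equivalences on $X$ that contain the kernel of one of the resulting boxes. Each kernel has at most $|A|$ classes, so only boundedly many equivalences contain it. Thus $\Theta$ can be computed in polynomial time. It is closed upwards and contains every $\theta_h$.

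For $\theta\in\Theta$, let $W(\theta)$ be the total weight of the homomorphisms $h$ with $\theta_h=\theta$. Choose a map $\tau_\theta\colon X\to\Lambda_0$ with kernel $\theta$. In the instance $(\str X,\tau_\theta)$, the nonempty lists of $\ran h$ are the images of the $\theta$-classes, and their union is the image of $h$. By Proposition~\ref{prop:thin}, $\ran h$ is thin if and only if $\theta\subseteq\theta_h$. Hence
\[
N(\str X,\tau_\theta)=\sum_{\theta'\supseteq\theta}W(\theta').
\]
These equations determine the numbers $W(\theta)$ one after another, from coarser equivalences to finer ones. Finally, $Z_{\str A}(\str X)=\sum_{\theta\in\Theta}W(\theta)$.
\end{proof}

\subsection{Boxes of small rank}\label{sec:cover}

A polynomial with $k$ essential variables takes $m^k$ different values on $k$ independent sets of $m$ elements each. An algebra with $n$ elements therefore cannot contain such sets when $m>n^{1/k}$. We turn this observation into a branching algorithm.

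\begin{theorem}\label{thm:cover}
Let $\alg B$ be a subalgebra of $\alg A$, and let $k\ge1$. Given $\alg X$ with $n\ge2$ elements, one can compute in time $2^{O(n^{1/k}\log^2n)}$ a set of boxes of rank less than $k$ such that every surjective homomorphism $\alg X\to\alg B$ is contained in one of them.
\end{theorem}

\begin{proof}
Again it suffices to treat the homomorphisms that fit a given tuple $\tup x$. We build a binary tree of boxes, starting from the box in which every list is $B$. Along a branch, lists only shrink. Each branch is divided into phases.

At the start of a phase, if the current box has rank less than $k$, we output it and end the branch. Otherwise there are $r\ge k$, current lists $L_1,\dots,L_r$, and a polynomial $p$ of $\alg B$ all of whose coordinates are essential on $L_1\times\dots\times L_r$. To obtain $p$, take a term witnessing the rank, and substitute an element of the corresponding list for each inessential variable. We fix one such choice in advance for each family of subsets of $B$ that has rank at least $k$. In particular $r$ is bounded. Note that $|L_i|\ge2$.

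The data $p,L_1,\dots,L_r$ stay fixed during the phase. For a box $L$, put
\[
X_i=\{x\in X\mid L_i\subseteq L(x)\},\qquad P=\{x\in X\mid |L(x)|=1\}.
\]
The phase ends when some $X_i$ becomes empty. No later list on the branch contains that $L_i$, so a branch has at most $2^{|B|}$ phases.

\smallskip
\emph{The potential.}
A \emph{configuration} of $L$ is a tuple $S=(S_1,\dots,S_r)$ of pairwise disjoint sets $S_i\subseteq X_i$ with
\[
|S_1|\ge|S_2|\ge\dots\ge|S_r|\ge|S_1|-1.
\]
An \emph{assignment} for $S$ is a map $\alpha$ on $D=S_1\cup\dots\cup S_r\cup P$ with $\alpha(S_i)\subseteq L_i$ for all $i$, and $\alpha(x)\in L(x)$ for $x\in P$. We call $S$ \emph{free} if every assignment satisfies
\begin{equation}\label{eq:free}
\hat p(\tup y)=\hat p(\tup y')\ \Longrightarrow\ p(\alpha(\tup y))=p(\alpha(\tup y'))\qquad\text{for all }\tup y,\tup y'\in D^r.
\end{equation}
Let $\Phi(L)$ be the number of free configurations of $L$. It has four properties.

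(a) \emph{If $L'$ is a box obtained from $L$ by shrinking lists, then every free configuration of $L'$ is a free configuration of $L$.} Indeed, the sets $X_i$ for $L'$ are contained in those for $L$. An assignment with respect to $L$ extends to one with respect to $L'$, because the elements newly added to $P$ lie outside the configuration.

(b) \emph{If $L$ contains a homomorphism that fits $\tup x$, then $\Phi(L)\ge1$.} By \eqref{eq:hat}, the empty configuration is free.

(c) \emph{We have $\Phi(L)\le2^{O(n^{1/k}\log n)}$, and $\Phi(L)$ can be computed in time $2^{O(n^{1/k}\log n)}$.} Let $S$ be free, and let $\tup y,\tup y'\in S_1\times\dots\times S_r$ with $y_i\ne y_i'$. Choose $\tup a,\tup a'\in L_1\times\dots\times L_r$ that differ only in coordinate $i$ and satisfy $p(\tup a)\ne p(\tup a')$. Consider the assignment that sends each $S_j$ to $a_j$, except that it sends $y_i'$ to $a_i'$. It maps $\tup y$ to $\tup a$ and $\tup y'$ to $\tup a'$, so \eqref{eq:free} gives $\hat p(\tup y)\ne\hat p(\tup y')$.

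Thus $\hat p$ is injective on $S_1\times\dots\times S_r$. Hence $|S_r|^r\le n$, and every $S_j$ has at most $n^{1/k}+1$ elements. Exhaustive search through all configurations of this size, and through all their assignments, proves (c).

(d) \emph{If all $X_i$ are nonempty, then there are $i$, $x\in X_i$ and $a\in L_i$ such that}
\[
\Phi(L^{x=a})\le\Bigl(1-\frac1{2r|B|}\Bigr)\Phi(L),
\]
\emph{where $L^{x=a}$ is obtained by replacing $L(x)$ with $\{a\}$.} Every configuration has a \emph{next index}: it is $1$ if all its sets have equal size, and otherwise the first $i$ with $|S_i|<|S_1|$. Choose an $i$ that is the next index of at least $\Phi(L)/r$ free configurations, and choose any $x\in X_i$.

Call a free configuration of $L$ \emph{fragile} if, for some $a\in L_i$, it is not a free configuration of $L^{x=a}$. Every free configuration that uses $x$ is fragile. Now let $S$ be free, not fragile, and with next index $i$. Then $S$ does not use $x$, and adding $x$ to $S_i$ gives a configuration $S^+$. An assignment $\alpha$ for $S^+$ is an assignment for $S$ with respect to $L^{x=\alpha(x)}$, so it satisfies \eqref{eq:free}. Hence $S^+$ is free, and it is fragile because it uses $x$.

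The map $S\mapsto S^+$ is injective, so at least $\Phi(L)/(2r)$ free configurations are fragile. A single $a\in L_i$ accounts for at least a $1/|B|$ fraction of them. Together with (a), this proves (d).

\smallskip
\emph{The branching.}
Within a phase, we discard the current box if $\Phi(L)=0$. By (b), this loses no homomorphism that fits $\tup x$. Otherwise we find $x$ and $a$ as in (d) and create two children. The \emph{first} is $L^{x=a}$. The \emph{second} is obtained by deleting $a$ from $L(x)$. Every map in $L$ lies in one of the children, so the output boxes contain all homomorphisms that fit $\tup x$.

Every step shrinks a list, so a branch has length at most $n|B|$. By (a), (c) and (d), it passes to a first child only $O(n^{1/k}\log n)$ times in each phase, and hence $O(n^{1/k}\log n)$ times in total. A branch is determined by the positions of these steps. The tree therefore has $2^{O(n^{1/k}\log^2n)}$ nodes, and by (c) each node is processed in time $2^{O(n^{1/k}\log n)}$.
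\end{proof}

\section{Conclusion}

We can now state both classifications in their explicit forms.

\begin{theorem}\label{thm:count-refined}
Let $\str A$ be a finite weighted structure. If $\ncsp(\Gamma_T)$ is in FP for every surviving list system $T$, then $\ncsp(\str A)$ is in FP. Otherwise $\ncsp(\str A)$ is \#P-hard.
\end{theorem}

\begin{proof}
In the first case, $N$ is in FP by \eqref{eq:N}, since the terms that do not survive cancel. Then Proposition~\ref{prop:easy-count} applies. In the second case, some surviving $T$ has a \#P-hard problem $\ncsp(\Gamma_T)$ by Theorem~\ref{thm:rel}(\ref{it:CC}), and Proposition~\ref{prop:hard-count} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The weighted statement is contained in Theorem~\ref{thm:count-refined}. Let $\str A$ be unweighted, so that $\ncsp(\str A)$ belongs to \#P. By Theorem~\ref{thm:rel}(\ref{it:DR}) and the same reductions, the problem is in FP if $\Gamma_T$ is strongly balanced for every surviving $T$, and it is \#P-complete otherwise.

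This criterion is decidable. Proposition~\ref{prop:thin} allows us to compute $\fT$, and hence the coefficients $c(T)$. By Theorem~\ref{thm:rel}(\ref{it:Lov}), $Z_T=Z_{T'}$ holds exactly when $\Gamma_T$ and $\Gamma_{T'}$ are isomorphic. So we can find the surviving systems and test each of them for strong balance.
\end{proof}

The next statement implies Theorem~\ref{thm:time}.

\begin{theorem}\label{thm:time-refined}
Let $\str A$ be a finite structure. If no thin family is hard, then $\csp(\str A)$ is in P. Otherwise the conclusions of Theorem~\ref{thm:time} hold, with $k$ the least rank of a hard family.
\end{theorem}

\begin{proof}
Let $\str X$ be an input, and let $L$ be a box on $X$ whose family $\fL$ of lists is thin. Then $(\str X,L)$ is an instance of $D_\fL$. If it is positive, then $\str X$ has a homomorphism to $\str A$. If the box contains a homomorphism $\str X\to\str A$, then the instance is positive, because $T_\fL\in\overline\fL$. Moreover, every homomorphism maps onto some subalgebra of $\alg A$. So we can solve $\csp(\str A)$ by solving these instances for all the boxes produced, over all subalgebras, by Theorem~\ref{thm:poly} or by Theorem~\ref{thm:cover}.

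If no thin family is hard, we use Theorem~\ref{thm:poly}. Its boxes have finite rank by Proposition~\ref{prop:thin}, and the total time is polynomial.

Otherwise let $k$ be the least rank of a hard family. We have seen that $k\geq1$. We use Theorem~\ref{thm:cover}, whose boxes have rank less than $k$. Each resulting instance can be solved in polynomial time, so the total time is $2^{O(n^{1/k}\log^2n)}$. NP-completeness and the lower bound are given by Proposition~\ref{prop:hard-decide}.
\end{proof}

Two questions about running times remain. \emph{Can the factor $\log^2n$ be removed from Theorem~\ref{thm:time}?} It can be removed for the structures of Example~\ref{ex:matrix}. \emph{Does every \#P-complete problem $\ncsp(\str A)$ have complexity $2^{n^{1/k+o(1)}}$ for an integer $k$, under a suitable hypothesis?} Theorem~\ref{thm:cover} does not settle this. Its boxes are defined by prescribing values, and Example~\ref{ex:cancel} shows that doing so can destroy the cancellation on which efficient counting depends.

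\end{document}
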